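\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Y}{\mathcal Y}
\newcommand{\W}{\mathcal W}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rprod}{\sideset{}{'}\prod}
\DeclareMathOperator*{\colim}{colim}
\newenvironment{result}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title[Hyperelementary assembly]{A short proof of hyperelementary assembly\\ for virtually abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quinn proved that the algebraic $K$-theory of a virtually abelian group is assembled from its finite and infinite hyperelementary subgroups. We give a proof that needs no crystallographic groups, no induction on rank or holonomy, and no stability theorem from controlled topology. It combines Swan's induction theorem, a packing of balls in finite $G$-sets, and a Mayer--Vietoris argument.
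\end{abstract}

\maketitle

\section{Introduction}

Call a group \emph{$p$-hyperelementary} if it has a normal cyclic subgroup, finite or infinite, whose index is a power of the prime $p$. It is \emph{hyperelementary} if this holds for some $p$. Subgroups and quotients inherit the property.

By classical induction theory, the $K$-theory of a finite group is determined by its hyperelementary subgroups. Quinn \cite[Theorem 1.2.2]{Q} showed that the same holds for every virtually abelian group, in the sense that an assembly map is an equivalence. For these groups this sharpens the fibered Farrell--Jones conjecture. We give a short proof of his theorem, stated here as 1.2.1 and 1.2.2.

The earlier proofs have two substantial parts. One is group theory. Quinn passes to crystallographic quotients, inducts on the rank and on the order of the holonomy, and uses expansive endomorphisms. Virtually cyclic groups and certain groups of rank two then need arguments of their own. The other part is a stability theorem in controlled $K$-theory, which says that sufficiently small objects come from homology. Bartels, Farrell and L\"uck \cite[\S\S3, 8]{BFL} follow Quinn's group theory and obtain twisted coefficients from the Farrell--Hsiang criterion of \cite{BL1}, which rests on a stability theorem for continuously controlled categories. The variants in \cite{Wi} and \cite{BKW} also rely on controlled algebra and on the earlier analysis of the groups. Assembly from virtually cyclic subgroups follows as well from the theorem for CAT(0) groups \cite{BL2, We}, but that route uses flow spaces and controlled algebra, and leaves the step to hyperelementary subgroups still to be done.

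We replace both parts. The group theory becomes one lemma, that hyperelementary subgroups can be recognized in finite quotients, and a count of disjoint balls. The stability theorem becomes a single commutative square, (3.3.1). We use neither the Farrell--Hsiang criterion nor any known case or inheritance property of the Farrell--Jones conjecture. The only trace of control is the requirement that certain morphisms involve finitely many group elements.

Several ideas are borrowed. Transferring to hyperelementary subgroups of large finite quotients is the method of Farrell and Hsiang \cite{FH}. Treating a whole sequence of quotients in one bounded product category follows \cite{BL1}, and products modulo sums are used for the same purpose in \cite{BKW}. The packing argument goes back to Ruzsa, and Delabie and Tointon \cite{DT} applied it to finite quotients of groups of polynomial growth. Mayer--Vietoris arguments over coarse decompositions occur in \cite{RTY}, and over decompositions of a group action, in operator $K$-theory, in \cite{GWY}. What we have not seen elsewhere is the choice of finite quotients in \S4.1, and the use of the lifts in \S3.3 in place of stability.

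Statements are in \S\S1.1--1.2, the results we quote in \S1.3, and an outline in \S1.4. In \S2 the theorem is deduced from three propositions, which are proved in \S2.4, \S3 and \S4.

\subsection{Assembly maps}
Let $\A$ be a small $\Z$-linear category on which a group $G$ acts by $\Z$-linear functors. For a $G$-set $S$ define an additive category $\A[S]$ as follows. Its objects are finite formal direct sums of pairs $(s,a)$, with $s\in S$ and $a$ an object of $\A$. Its morphisms are matrices. An entry from $(s,a)$ to $(t,b)$ is a finite sum
$$\sum_{g\,:\,gs=t}\varphi_g\, g,\qquad \varphi_g\colon ga\to b \ \text{ in }\A,$$
and terms compose by $(\psi\, h)(\varphi\, g)=(\psi\circ h(\varphi))\,hg$. The construction is a functor of $S$. If $\A$ is a ring $R$ with trivial action, then $\A[G/H]$ is equivalent to the category of finitely generated free $R[H]$-modules.

Let $\K$ be the nonconnective $K$-theory spectrum. The functor $G/H\mapsto\K\A[G/H]$ determines a Bredon homology spectrum $\mathbb H^G(-;\K_\A)$ for $G$-CW complexes \cite{DL, BR}. Let $E_{G,\mathrm{he}}$ be the universal $G$-space with hyperelementary isotropy. Collapsing it to a point gives the \emph{assembly map}
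\begin{equation}
\mathbb H^G(E_{G,\mathrm{he}};\K_\A)\longrightarrow \K\A[\pt].\tag{1.1.1}
\end{equation}

\subsection{The assembly theorem}
No finite generation is assumed in the following.

\begin{result}{1.2.1 Theorem}
If $G$ is virtually abelian, then \textup{(1.1.1)} is a weak equivalence for every $\A$.
\end{result}

Quinn's statement is a special case. Let $F$ be a free $G$-CW complex, $R$ a commutative ring, and $p_F$ the projection $(F\times E_{G,\mathrm{he}})/G\to E_{G,\mathrm{he}}/G$. Take for $\A$ the $R$-linearization of the fundamental groupoid of $F$. Path lifting gives an equivalence, natural in $S$, from $\A[S]$ to the additive hull of the $R$-linearized fundamental groupoid of $(S\times F)/G$. So $\K\A[G/H]$ is $\K(R[\pi_1(F/H)])$, read with groupoids if $F/H$ is disconnected. This is the coefficient system obtained by applying $K$-theory to the fibers of $p_F$, and (1.1.1) is the Bredon description of Quinn's assembly map; see \cite[\S1.2]{Q} for the agreement of the two descriptions.

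\begin{result}{1.2.2 Corollary}
For every virtually abelian $G$, and all such $F$ and $R$, the assembly map
$$\mathbb H(E_{G,\mathrm{he}}/G;\K(p_F;R))\longrightarrow\K(R[\pi_1(F/G)])$$
is a weak equivalence.
\end{result}

\subsection{Results quoted}
Limits and colimits of spectra are always homotopy limits and colimits. We need three basic properties of $\K$ on small additive categories. See \cite{Qn, Sc} for the first two and \cite{CP} for the third.

\begin{itemize}
\item[(K1)] $\K$ preserves finite products and filtered colimits. Isomorphisms of functors induce homotopies, so equivalences of categories induce equivalences of spectra.

\item[(K2)] \emph{Additivity.} Let $\C^\triangle$ be the category whose objects are pairs of objects of $\C$ and whose morphisms are upper triangular $2\times2$ matrices. The inclusion $\C\times\C\to\C^\triangle$ of the diagonal matrices induces an equivalence on $\K$.

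\item[(K3)] \emph{Karoubi filtrations.} Let $\C'\subset\C$ be a full additive subcategory. Suppose each object $U$ of $\C$ has a directed family of splittings $U\cong U_\alpha\oplus U^\alpha$ with $U_\alpha\in\C'$, compatible with direct sums. Suppose every morphism from an object of $\C'$ to $U$ factors through some inclusion $U_\alpha\to U$, and every morphism from $U$ to an object of $\C'$ factors through some projection $U\to U_\alpha$. Then
$$\K\C'\to\K\C\to\K(\C/\C')$$
is a natural cofiber sequence. Here $\C/\C'$ is $\C$ modulo the morphisms that factor through $\C'$.
\end{itemize}

We also need Swan's theorem on representations of a finite group $Q$ \cite[Corollary 4.2(c) and Proposition 1.1]{Sw}; see also \cite[\S5]{BL1}. A \emph{lattice} is a $\Z[Q]$-module that is finitely generated and free over $\Z$.

\begin{itemize}
\item[(S)] In the Grothendieck group of lattices, with relations given by short exact sequences, the trivial lattice $\Z$ is an integral linear combination of lattices induced from hyperelementary subgroups of $Q$.
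\end{itemize}

\subsection{Outline of the proof}
Let $T$ be the disjoint union of the orbits $G/H$ with $H$ hyperelementary, and let $\xi$ be a homotopy class in the cofiber of the assembly map. It can be transferred to any finite $G$-set $X$, and the transfer is zero if $X$ has a $G$-map to $T$. This is far too much to ask of $X$. We show that much less suffices: a bounded number of functions $X\to T$ such that, on a large ball about each point, at least one of them is equivariant. The model is $G=T=\Z$ and $X=\Z/m$ with $m$ large. Cutting the circle at either of two opposite points gives two such functions.

By Swan's theorem, a nonzero $\xi$ has nonzero transfer to a certain $G$-set $X_Q$, for every finite quotient $Q$. We choose $Q$ so that the short group elements fixing any given point of $X_Q$ generate a hyperelementary subgroup of $G$. Each ball in $X_Q$ then has a locally equivariant map to $T$. Since $G$ has polynomial growth, $X_Q$ is covered by a bounded number of families of disjoint balls. This provides the functions, so $\xi=0$.

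\section{The main argument}

Until we say otherwise, $G$ is any group and $T$ is any $G$-set.

\subsection{The cofiber of assembly}
The powers $T^{k+1}$, $k\ge0$, with their projections and diagonals, form a simplicial $G$-set augmented over $\pt$. For a functor $\D$ from $G$-sets to small additive categories put
$$M(\D)=\operatorname{cofiber}\bigl(\,|\K\D(T^{\bullet+1})|\to\K\D(\pt)\bigr).$$
This is a colimit of values of $\K$. So (K1)--(K3) hold with $M$ in place of $\K$, provided the categories, functors and isomorphisms in them are natural in the $G$-set. For a $G$-set $X$, write $M(X)$ for $M$ of the functor $S\mapsto\A[X\times S]$.

\begin{result}{2.1.1 Lemma}
\textup{(1)} If $T$ is the disjoint union of the orbits $G/H$ with $H$ hyperelementary, then $M(\pt)$ is the cofiber of \textup{(1.1.1)}.

\textup{(2)} For any $T$, if there is a $G$-map $u\colon X\to T$ then $M(X)\simeq0$.
\end{result}

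\begin{proof}
(1) The $H$-fixed set of $|T^{\bullet+1}|$ is $|(T^H)^{\bullet+1}|$. This is contractible if $H$ is hyperelementary and empty otherwise, so $|T^{\bullet+1}|$ is a model for $E_{G,\mathrm{he}}$. By (K1) the functor $\K\A[-]$ takes disjoint unions to sums, so it agrees with $\mathbb H^G(-;\K_\A)$ on $G$-sets. Homology commutes with realization.

(2) The maps $(x,t_0,\dots,t_k)\mapsto(x,u(x),t_0,\dots,t_k)$ are an extra degeneracy for $X\times T^{\bullet+1}\to X$. An extra degeneracy survives any functor, and it makes the augmentation an equivalence on realizations.
\end{proof}

For a finite $G$-set $X$, the \emph{transfer} is the functor
$$\tr_X\colon\A[S]\to\A[X\times S],\qquad (s,a)\mapsto\bigoplus_{x\in X}(x,s,a).$$
It sends a term $\varphi\,g\colon(s,a)\to(t,b)$ to the matrix with entry $\varphi\,g$ from $(x,s,a)$ to $(gx,t,b)$ for each $x$, and zeros elsewhere. It is natural in $S$, so it induces $\tr_X\colon\pi_*M(\pt)\to\pi_*M(X)$.

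\subsection{Structure of the proof}
For a finite quotient $Q$ of $G$, let $X_Q$ be the disjoint union of the $G$-sets $Q/H$, where $H$ runs over the hyperelementary subgroups of $Q$.

\begin{result}{2.2.1 Proposition}
The transfer $\pi_*M(\pt)\to\pi_*M(X_Q)$ is injective.
\end{result}

For the next two statements $G$ is generated by a finite set $B=B^{-1}$ containing $1$, and $B^n$ is the set of products of $n$ elements of $B$. A \emph{$(D,n)$-atlas} on a $G$-set $X$ is a list of functions $f_1,\dots,f_D\colon X\to T$ such that for each $x\in X$ there is an $i$ with
\begin{equation}
f_i(gx)=gf_i(x)\quad\text{for all }g\in B^n.\tag{$*$}
\end{equation}

\begin{result}{2.2.2 Proposition}
Fix $D$, and suppose that for each $n\ge1$ we have a finite $G$-set $X_n$ with a $(D,n)$-atlas. If $\xi\in\pi_*M(\pt)$, then $\tr_{X_n}\xi=0$ for all large $n$.
\end{result}

\begin{result}{2.2.3 Proposition}
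Suppose $G$ is virtually abelian and every hyperelementary subgroup of $G$ fixes a point of $T$. There is a $D$ such that, for every $n\ge1$, some $X_Q$ has a $(D,n)$-atlas.
\end{result}

Under the hypotheses of 2.2.3 these statements give $M(\pt)\simeq0$. Indeed, by 2.2.3 and 2.2.2 every $\xi\in\pi_*M(\pt)$ has zero transfer to some $X_Q$, and then $\xi=0$ by 2.2.1.

\subsection{Finite generation}
Now let $G$ be any virtually abelian group, and take $T$ as in 2.1.1(1). For a finitely generated subgroup $G'$, the terms $\varphi\,g$ with $g\in G'$ span a subcategory of $\A[S]$, and $\A[S]$ is the directed union of these subcategories. By (K1), $M(\pt)$ is the colimit of the corresponding spectra for the groups $G'$, formed with the same set $T$. Every hyperelementary subgroup of $G'$ fixes a point of $T$, so these spectra are trivial by \S2.2. Theorem 1.2.1 follows, and it remains to prove the three propositions.

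\subsection{Finite quotients}
We prove 2.2.1 by the usual action of lattices on $K$-theory.

Let $V$ be a lattice for $Q$ with a basis of size $k$, and let $\rho\colon G\to GL_k(\Z)$ describe the action. Define an endofunctor $\Phi_V$ of $\A[S]$, natural in $S$, by
$$(s,a)\mapsto(s,a)^{\oplus k},\qquad \varphi\,g\mapsto\bigl(\rho(g)_{ij}\,\varphi\,g\bigr)_{ij}.$$
A change of basis gives an isomorphic functor, so the induced endomorphism $V_*$ of $\pi_*M(\pt)$ depends only on $V$. The trivial lattice induces the identity.

Suppose $0\to V'\to V\to V''\to0$ is an exact sequence of lattices. In an adapted basis $\rho$ is block triangular, so up to reordering of summands $\Phi_V$ factors as
$$\A[S]\to\A[S]^\triangle\xrightarrow{\ \oplus\ }\A[S].$$
Deleting off-diagonal blocks is an endofunctor of $\A[S]^\triangle$ that fixes the diagonal matrices, so by (K2) it induces the identity on $\pi_*M$. Hence $V_*=(V'\oplus V'')_*=V'_*+V''_*$. By (S), the identity of $\pi_*M(\pt)$ is therefore a linear combination of maps $V_*$ with $V$ induced from a hyperelementary subgroup.

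Such a lattice has a decomposition $V=\bigoplus_{x\in X_Q}V_x$ with $gV_x=V_{gx}$, where $V_x=0$ outside one orbit. Choose a basis of each $V_x$. Define $\Psi\colon\A[X_Q\times S]\to\A[S]$ by sending $(x,s,a)$ to $\operatorname{rank}V_x$ copies of $(s,a)$, and a term $\varphi\,g$ starting at $(x,s,a)$ to $\varphi\,g$ times the matrix of $g\colon V_x\to V_{gx}$. Then $\Phi_V\cong\Psi\circ\tr_{X_Q}$, naturally in $S$. A class with zero transfer is thus killed by all these $V_*$, and so it is zero. \qed

\section{Vanishing of transfers}

In this section we prove 2.2.2. Put $X=\coprod_nX_n$, and combine the given atlases into functions $f_1,\dots,f_D\colon X\to T$.

\subsection{Bounded sequences}
For a sequence of additive categories or of spectra, write
$$\rprod_n=\colim_{m\to\infty}\ \prod_{n\ge m}.$$
An object or morphism in such a category is a sequence, considered up to finitely many terms. For spectra, the homotopy groups are the product of the homotopy groups modulo their direct sum. The projections and (K1) give a natural map
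\begin{equation}
M\Bigl(\rprod_n\D_n\Bigr)\longrightarrow\rprod_nM(\D_n).\tag{3.1.1}
\end{equation}
We will not need it to be an equivalence.

The \emph{support} of an object of $\prod'_n\A[X_n\times S]$ is the set of $x\in X$ that occur in its summands $(x,s,a)$. Since each $X_n$ is finite, this is well defined up to a finite set. Call a morphism \emph{bounded} if there is a finite $E\subset G$ such that, for all large $n$, its $n$th component has only terms $\varphi\,g$ with $g\in E$. Sums and composites of bounded morphisms are bounded.

An \emph{ideal} is a collection $\Y$ of subsets of $X$ that contains the finite sets and is closed under subsets, finite unions, and translation by elements of $G$. Let
$$\C_\Y(S)\subset\rprod_n\A[X_n\times S]$$
consist of the objects whose support belongs to $\Y$ and the bounded morphisms between them. This is an additive category, functorial in $S$. When $\Y$ consists of all subsets we write simply $\C(S)$.

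\subsection{Mayer--Vietoris}
If $\Y$ and $\W$ are ideals, then so are $\Y\cap\W$ and
$$\Y+\W=\{Y\cup W\mid Y\in\Y,\ W\in\W\}.$$
Intersection distributes over $+$, because ideals are closed under subsets.

\begin{result}{3.2.1 Lemma}
Let $\Y_1,\dots,\Y_D$ be ideals and put $\Y_I=\bigcap_{i\in I}\Y_i$. The inclusions induce an equivalence
$$\colim_{\emptyset\ne I\subset\{1,\dots,D\}}M(\C_{\Y_I})\xrightarrow{\ \simeq\ }M(\C_{\Y_1+\dots+\Y_D}).$$
\end{result}

\begin{proof}
For $Y\subset X$, every object splits as $U\cong U|_Y\oplus U|_{X\setminus Y}$. Consider a bounded morphism with terms in the finite set $E$. If its source is supported in $Y$, it factors through the summand of its target over $EY$. If its target is supported in $Y$, it factors through the summand of its source over $E^{-1}Y$. So for ideals $\Y'\subset\Y$, the splittings with $Y\in\Y'$ show that (K3) applies to $\C_{\Y'}(S)\subset\C_\Y(S)$.

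For two ideals $\Y$ and $\W$, consider the functor
$$\C_\Y(S)/\C_{\Y\cap\W}(S)\longrightarrow\C_{\Y+\W}(S)/\C_\W(S).$$
It is clearly full. It is essentially surjective, since an object supported in $Y\cup W$ becomes isomorphic to its summand over $Y$. To see that it is faithful, suppose a morphism from an object supported in $Y\in\Y$ factors through an object $U$ supported in $W\in\W$. Then it factors through $U|_{EY}$ for some finite $E$, and this is supported in $EY\cap W\in\Y\cap\W$. By (K3), $M(\C_{\Y+\W})$ is therefore the pushout of
$$M(\C_\Y)\longleftarrow M(\C_{\Y\cap\W})\longrightarrow M(\C_\W).$$

Now induct on $D$, with $\Y=\Y_1+\dots+\Y_{D-1}$ and $\W=\Y_D$. The colimit in the lemma is the pushout of
$$\colim_JM(\C_{\Y_J})\longleftarrow\colim_JM(\C_{\Y_J\cap\W})\longrightarrow M(\C_\W),$$
where $J$ runs over the nonempty subsets of $\{1,\dots,D-1\}$. By induction and distributivity this is the preceding diagram.
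\end{proof}

\subsection{Lifting}
Let $\Y_i$ consist of the sets $Y\subset X$ such that, for each $g\in G$,
$$f_i(gy)=gf_i(y)\quad\text{for all but finitely many }y\in Y.$$
This is an ideal. For closure under translation, note that $f_i(ghy)=ghf_i(y)=gf_i(hy)$ for all but finitely many $y\in Y$.

Let $Y_i$ be the union over $n$ of the sets of points of $X_n$ at which $f_i$ satisfies $(*)$. Each $g$ lies in $B^n$ for all large $n$, so $Y_i\in\Y_i$. The $Y_i$ cover $X$, so $\Y_1+\dots+\Y_D$ is the ideal of all subsets.

For each $I\subset\{1,\dots,D\}$ define a functor
$$\lambda_I\colon\C_{\Y_I}(S)\longrightarrow\rprod_n\A[X_n\times T^I\times S]$$
by replacing each summand $(x,s,a)$ with $(x,(f_i(x))_{i\in I},s,a)$ and leaving the matrices of morphisms unchanged. To see that this makes sense, take a morphism with terms in a finite set $E$, whose source is supported in $Y\in\Y_I$. For all large $n$ we have
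$$f_i(gx)=gf_i(x)\qquad(i\in I,\ g\in E,\ x\in Y\cap X_n).$$
So each term $\varphi\,g$ in the $n$th component is still a morphism between the new objects. Composition is preserved because it is given by the same formula on both sides. For $I=\emptyset$, the functor $\lambda_I$ is the inclusion of $\C(S)$.

The $\lambda_I$ are natural in $S$. For $J\subset I$ they commute strictly with the inclusions $\C_{\Y_I}\subset\C_{\Y_J}$ and the projections $T^I\to T^J$. Applying $M$ and (3.1.1), we get a commutative square
\begin{equation}
\begin{CD}
\displaystyle\colim_{I\ne\emptyset}M(\C_{\Y_I}) @>>> \displaystyle\colim_{I\ne\emptyset}\ \rprod_nM(X_n\times T^I)\\
@VVV @VVV\\
M(\C) @>>> \displaystyle\rprod_nM(X_n).
\end{CD}\tag{3.3.1}
\end{equation}
The left map is an equivalence by 3.2.1. The upper right corner is trivial by 2.1.1(2), since $X_n\times T^I$ projects to $T$ when $I\ne\emptyset$. So the bottom map is null.

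Finally, the transfer of a morphism involves the same finitely many group elements as the morphism itself. The functors $\tr_{X_n}$ therefore combine to a functor $\A[S]\to\C(S)$, natural in $S$. Following it by the bottom map of (3.3.1) shows that
$$\pi_*M(\pt)\longrightarrow\prod_n\pi_*M(X_n)\Big/\bigoplus_n\pi_*M(X_n),\qquad\xi\mapsto(\tr_{X_n}\xi)_n,$$
is zero. This is Proposition 2.2.2. \qed

\section{Group theory}

In this section $G$ is finitely generated and virtually abelian, and we prove 2.2.3. For an abelian group $A$, we write $A^k$ for the subgroup of $k$th powers.

\subsection{Recognizing hyperelementary subgroups}\leavevmode

\begin{result}{4.1.1 Lemma}
If a subgroup $P\subset G$ has hyperelementary image in every finite quotient of $G$, then $P$ is hyperelementary.
\end{result}

\begin{proof}
Let $A$ be a free abelian normal subgroup of finite index in $G$. Put $L=P\cap A$ and $k=6\,[P:L]$, and let $e$ be the order of the torsion subgroup of $A/L$. If $a\in A$ and $a^{ke}\in L$ then $a^e\in L$, so $P\cap A^{ke}\subset L^k$. Thus $P/L^k$ is a quotient of the image of $P$ in $G/A^{ke}$, and it is $p$-hyperelementary for some $p$. Let $C\subset P/L^k$ be a normal cyclic subgroup of $p$-power index. After discarding its $p$-part we may assume that $C$ has order prime to $p$.

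The part of $L/L^k$ of order prime to $p$ lies in $C$, so it is cyclic. Since $k$ is divisible by a prime other than $p$, the rank of $L$ is at most one. If $L=1$ then $P=P/L^k$ and we are done. So suppose $L$ is infinite cyclic.

The $p$-part of $L/L^k$ is cyclic and normal in $P/L^k$, and it meets $C$ trivially. Its product with $C$ is therefore a cyclic normal subgroup containing $L/L^k$. Let $N$ be the preimage of this product in $P$. Then $N$ is normal of $p$-power index, it contains $L$, and $N/L^k$ is cyclic. It suffices to show that $N$ is cyclic.

Conjugation by $N$ is trivial on $L/L^k$, and hence on $L$ because $k>2$. As $N/L$ is cyclic, $N$ is abelian. So $N\cong\Z\times N_0$, where $N_0$ is a finite group that embeds in $P/L$. The order of $N_0$ divides $k$, so $N/N^k\cong\Z/k\times N_0$ has exponent $k$ and order $k|N_0|$. It is also cyclic, being a quotient of $N/L^k$. Hence $N_0=1$.
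\end{proof}

\begin{result}{4.1.2 Corollary}
For each finite $E\subset G$ there is a finite quotient $Q$ of $G$ such that, for every $z\in X_Q$, the elements of $E$ fixing $z$ generate a hyperelementary subgroup of $G$.
\end{result}

\begin{proof}
Only finitely many subgroups are generated by subsets of $E$. For each one that is not hyperelementary, 4.1.1 gives a finite quotient of $G$ in which its image is not hyperelementary. Let $Q$ be a finite quotient mapping onto all of these. Then a subgroup generated by a subset of $E$ is hyperelementary whenever its image in $Q$ is. A subgroup fixing a point of $Q/H$ has image in a conjugate of $H$, so this applies to it.
\end{proof}

\subsection{Packing}
We now prove 2.2.3. If $G$ has a subgroup $\Z^d$ of finite index, then $|B^n|$ lies between two positive multiples of $n^d$ for all $n\ge1$. So there is an integer $D$ with
\begin{equation}
|B^{7n}|\le D\,|B^n|\quad\text{for all }n\ge1.\tag{4.2.1}
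\end{equation}
Fix $n$, and take $Q$ from 4.1.2 with $E=B^{6n}$.

Choose a maximal set $Z\subset X_Q$ such that the balls $B^nz$, $z\in Z$, are pairwise disjoint. By maximality the balls $B^{2n}z$ cover $X_Q$.

Fix $z\in Z$, and consider the points $w\in Z$ for which $B^{3n}w$ meets $B^{3n}z$, including $z$ itself. Write each of them as $w=g_wz$ with $g_w\in B^{6n}$. The subsets $B^ng_w$ of $B^{7n}$ are disjoint, because their images under $g\mapsto gz$ are the disjoint balls $B^nw$. By (4.2.1) there are at most $D$ such $w$. We can therefore color the points of $Z$ one at a time with colors $1,\dots,D$, so that distinct points $z$ of the same color have disjoint balls $B^{3n}z$.

For each $z\in Z$, the elements of $B^{6n}$ fixing $z$ generate a hyperelementary subgroup, so they all fix some point $t_z\in T$. Define
$$f_i(hz)=ht_z\qquad\text{for $z$ of color $i$ and }h\in B^{3n}.$$
This is well defined. Balls of the same color are disjoint, and if $hz=h'z$ then $h^{-1}h'\in B^{6n}$ fixes $z$, and so fixes $t_z$. Extend $f_i$ arbitrarily to the rest of $X_Q$.

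Any $x\in X_Q$ can be written as $hz$ with $z\in Z$ and $h\in B^{2n}$. If $i$ is the color of $z$ and $g\in B^n$, then $gh\in B^{3n}$ and
$$f_i(gx)=ght_z=gf_i(x).$$
Thus $f_1,\dots,f_D$ is a $(D,n)$-atlas. This proves Proposition 2.2.3, and with it Theorem 1.2.1. \qed

\end{document}
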